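\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}

\theoremstyle{definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The Baire Category Theorem in arbitrary structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every definably complete expansion of an ordered group is definably Baire. More generally, in any first-order structure, the definable Baire Category Theorem holds for locally compact spaces and for complete separable spaces whose uniformity is given by a definable chain. It fails for definably complete linear orders.
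\end{abstract}

\maketitle

\section{Introduction}

Let $\M$ be a first-order structure. A \emph{definable chain} is a non-empty definable family of sets that is linearly ordered by inclusion. Let $X$ be a definable set with a topology. We call a subset of $X$ \emph{definably meager} if it is covered by a definable chain of nowhere dense subsets of $X$, and a \emph{definable $G_\delta$} if it is the intersection of a definable chain of open sets. The space $X$ is \emph{definably Baire} if no non-empty open subset is definably meager. Following Miller \cite{ivp}, an expansion of a linear order is \emph{definably complete} if each non-empty bounded definable subset of its universe has a supremum and an infimum. Our first result is the following.

\begin{thmA} Let $\M$ be a definably complete expansion of an ordered group $(M,<,+)$. Then every definable $G_\delta$ subset of $M^n$, and in particular every definable closed subset, is definably Baire.
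\end{thmA}

Hieronymi \cite{baire} proved that $M$ is definably Baire when $\M$ expands an ordered \emph{field}, as conjectured by Fornasiero and Servi \cite{fs}. Fornasiero \cite{note} extended this to all definable closed sets, again over a field. The results without multiplication that we know of assume tameness or a classical underlying space. See Dolich, Miller and Steinhorn \cite[3.5]{dms}, Fornasiero, Hieronymi and Walsberg \cite{fhw} for expansions of $(\R,<,+)$, and And\'ujar Guerrero \cite{ntp2}, who proves a stronger Baire property for $\mathrm{NTP}_2$ uniform structures.

Neither the group nor the order is needed in full. A \emph{scale} on a definable set $X$ is a definable chain $(E_r)_{r\in R}$ of reflexive symmetric relations on $X$ such that every $E_r$ contains $E_s\circ E_s$ for some $s\in R$. It is a base for a uniformity on $X$, and we call $X$ a \emph{scaled space}. Definable metric spaces, ordered groups and valued fields are examples. The definable notions of compactness, completeness and separability are given in Definitions \ref{defcompact} and \ref{defpolish}.

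\begin{thmB} Let $X$ be a scaled space in an arbitrary structure. Suppose that
\begin{itemize}
\item[(a)] $X$ is definably locally compact, or
\item[(b)] $X$ is definably Cauchy complete and definably separable.
\end{itemize}
Then every definable $G_\delta$ subset of $X$ is definably Baire.
\end{thmB}

Besides Theorem A, case (a) covers every expansion of a valued field with definably compact valuation ring. One may ask whether the group can simply be deleted from Theorem A, the scale from (a), or separability from (b). All three answers are negative.

\begin{thmC} Each of the following exists and is the union of a definable increasing family of nowhere dense sets:
\begin{itemize}
\item[(i)] a definably complete expansion of a dense linear order without endpoints, with the family indexed by the order itself;
\item[(ii)] a definably compact Hausdorff topological group with a definable neighborhood base at the identity, with the family indexed by $\N$;
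\item[(iii)] a definably Cauchy complete metric space, definable in a two-sorted expansion of the real field, with the family indexed by $\R_{>0}$.
\end{itemize}
\end{thmC}

Nor can chains be replaced by directed families in the definition of meagerness, because $(\R,+,\cdot,\mathbb{Z})$ defines the family of all finite subsets of $\R$. Theorems B and C parallel the situation in set theory without choice. There compact metric spaces and separable complete metric spaces are Baire, while arbitrary complete metric spaces and compact Hausdorff spaces need not be (see \cite{blair}, \cite{fm} and \cite[Section 4.10]{herrlich}). The choice-free proofs use recursion along $\N$, however, and this is not available in an arbitrary structure.\\

Let us indicate how recursion is avoided. The proof in \cite{baire} starts from a discrete set with a dense definable image, supplied by a theorem of Fornasiero on fields. Our proof of Theorem A uses no discrete sets. Suppose that nowhere dense subsets $Z_r$ of a closed box grow as $r$ decreases to $0$. Compactness gives a monotone function $\psi$ such that every ball of radius $r$ contains a ball of radius $\psi(r)$ at distance at least $\psi(r)$ from $Z_r$. The classical construction with radii $r_0,\psi(r_0),\psi(\psi(r_0)),\dots$ need not be definable. But the points it produces satisfy
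\[
\dist(x,Z_u)\geq \psi(\psi(u))
\]
for \emph{all} $u$ in the range it has passed through. This is a closed first-order condition. Definable completeness shows that it can be met on every interval $[r,r_0]$, and compactness then gives a point outside every $Z_r$. For a general scale we replace $\psi$ by a relation, and we derive the required induction principle from compactness.

\subsection*{Notation} Structures may have several sorts, and definitions may use parameters. Ordered groups are non-trivial. We write $\overline{A}$ and $\Int A$ for closure and interior. Given a scale $(E_r)_{r\in R}$ on $X$ and $A\subseteq X$, we set
\[
B_r(A):=\{y\in X : (a,y)\in E_r \text{ for some } a\in A\},\qquad B_r(x):=B_r(\{x\}).
\]
We write $s\leq r$ if $E_s\subseteq E_r$, and $s<r$ if the inclusion is proper. Thus $\leq$ is a definable linear preorder on $R$. We write $s\ll r$ if $s<r$ and $E_s\circ E_s\circ E_s\subseteq E_r$. Definable subsets of $X$ carry the restricted scale, and $X^n$ carries the coordinatewise one. Scaled spaces need not be Hausdorff.

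\section{Facts about scaled spaces}

\noindent Let $X$ be a scaled space with scale $(E_r)_{r\in R}$. We begin with standard properties of uniform spaces.

\begin{fact}\label{basic} The sets $B_r(x)$ form a neighborhood base at $x$, and so do their closures. For $A\subseteq X$ we have $\overline{A}=\bigcap_r B_r(A)=\bigcap_r\Int B_r(A)$. If $s\ll r$, then $\overline{E_s}\subseteq E_r$ and $E_s\subseteq \Int E_r$ in $X^2$. If $R$ has no least element, then for each $r$ there is $s\ll r$.
\end{fact}

\noindent In particular, definable closed sets are definable $G_\delta$ sets. The closures of the members of a definable family form a definable family, and the same holds for interiors.

\begin{defn}\label{defcompact} A space is \emph{definably compact} if every definable chain of non-empty closed subsets has a common point. It is \emph{definably locally compact} if every point has a definable neighborhood that is definably compact.
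\end{defn}

\noindent The usual definition, as in Johnson \cite{johnson}, asks this of all definable downward directed families. We only need the version for chains. It passes to definable closed subsets, and taking complements gives the following.

\begin{fact}\label{cover} Let $X$ be definably compact. If the interiors of the members of a definable chain of subsets of $X$ cover $X$, then some member equals $X$.
\end{fact}

\noindent The next lemma is known for directed families \cite[Section 3.1]{johnson}.

\begin{lem}\label{product} If $X$ and $X'$ are definably compact scaled spaces, then $X\times X'$ is definably compact. Hence so is $X^n$.
\end{lem}
\begin{proof} Let $(C_t)$ be a definable chain of non-empty closed subsets of $X\times X'$. Choose $x\in X$ in the closure of the projection of every $C_t$. For fixed $t$, the sets
\[
\overline{\{y\in X' : (x',y)\in C_t \text{ for some } x'\in B_r(x)\}}\qquad (r\in R)
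\]
form a definable chain of non-empty closed sets. If $y$ is a common point, then $(x,y)\in\overline{C_t}=C_t$. So the fibers of the sets $C_t$ over $x$ are non-empty. They form a definable chain of closed sets, and therefore have a common point.
\end{proof}

\noindent The following lemma takes over the role of definable completeness.

\begin{lem}\label{cuts} Let $X$ be definably compact and let $S\subseteq R$ be non-empty and definable.
\begin{itemize}
\item[(i)] There is $s\in S$ such that no $r\in S$ satisfies $s\ll r$.
\item[(ii)] If for each $r\in S$ there is $s\in S$ with $s\ll r$, then for each $q\in R$ there is $s\in S$ with $s\leq q$.
\end{itemize}
\end{lem}
\begin{proof} If (i) fails, put $E:=\bigcup_{s\in S}E_s$. If (ii) fails, put $E:=\bigcap_{s\in S}E_s$. In either case $E$ is a definable equivalence relation that contains $E_q$ for some $q\in R$. Its classes are therefore open, and $E$ is open and closed in $X^2$.

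In the first case consider the sets $E\setminus \Int E_s$, and in the second case the sets $\overline{E_s}\setminus E$, where $s$ ranges over $S$. They form a definable chain of closed sets, whose intersection is empty by Fact \ref{basic}. By Lemma \ref{product} one of them is empty. Hence $E=E_s$ for some $s\in S$. This is impossible, since $S$ has no greatest element in the first case and no least element in the second.
\end{proof}

\noindent Both parts of Theorem B will be obtained from the next reduction.

\begin{lem}\label{reduction} Suppose that every point of $X$ has a neighborhood $C$ such that no non-empty definable closed set $K\subseteq C$ is the union of two sets definably meager in $K$. Then every definable $G_\delta$ subset of $X$ is definably Baire.
\end{lem}
\begin{proof} Let $G$ be the intersection of a definable chain $(O_t)$ of open sets, and suppose that $G$ is not definably Baire. Then there is a definable open $V\subseteq X$ such that $A:=V\cap G$ is non-empty and definably meager in $G$. Shrinking $V$ around a point of $A$, we can arrange that $K:=\overline{A}$ lies in one of the given neighborhoods $C$.

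If $Y$ is nowhere dense in $G$, then $Y\cap A$ is nowhere dense in the open subspace $A$, and hence in $K$. So $A$ is definably meager in $K$. The sets $K\setminus (V\cap O_t)$ are closed and miss the dense subset $A$ of $K$. They thus form a definable chain of nowhere dense subsets of $K$, with union $K\setminus A$. This contradicts the choice of $C$.
\end{proof}

\section{Proof of Theorem A}

In this section we prove Theorem B(a) and deduce Theorem A. Until the end of the proof of Proposition \ref{compactcase}, $X$ is a non-empty definably compact scaled space. We first show that the scale can serve as the index set of any chain.

\begin{lem}\label{reindex} Every definably meager subset of $X$ is covered by a definable family $(Z_r)_{r\in R}$ of nowhere dense sets such that
\begin{equation}\label{mono}
Z_r\subseteq Z_s \quad\text{whenever } s\leq r.
\end{equation}
\end{lem}
\begin{proof} Let $(Y_t)$ be a definable chain of nowhere dense sets, which we may take to be closed. Let $Y$ be the closure of their union. If $Y$ is one of the $Y_t$, put $Z_r:=Y$ for all $r$. Otherwise put
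\[
Z_r:=\bigcup\{Y_t : Y\not\subseteq B_r(Y_t)\}.
\]
Then \eqref{mono} holds. Each $Y_t$ is contained in some $Z_r$, because $Y\not\subseteq Y_t=\bigcap_r B_r(Y_t)$.

Fix $r$, and take $q$ with $E_q\circ E_q\subseteq E_r$. For $x\in Y$ the set $B_q(x)$ meets some $Y_t$, and then $B_q(x)\subseteq B_r(Y_t)$. So the chain of closed sets $Y\setminus \Int B_r(Y_t)$ has empty intersection, and $Y\subseteq B_r(Y_{t_0})$ for some $t_0$. No $Y_t$ that occurs in the definition of $Z_r$ can contain $Y_{t_0}$. Hence $Z_r\subseteq Y_{t_0}$, and $Z_r$ is nowhere dense.
\end{proof}

Fix a definable family $(Z_r)_{r\in R}$ of nowhere dense sets that satisfies \eqref{mono}. We want a point outside its union. If $R$ has a least element, the union is nowhere dense and there is nothing to prove. So we assume that $R$ has no least element.

\begin{defn} For $r,s\in R$, write $s\prec r$ if $s\ll r$ and for every $x\in X$ there is $y\in X$ with
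\begin{equation}\label{hole}
B_s(y)\subseteq B_r(x)\setminus B_s(Z_r).
\end{equation}
Write $s\prec^k r$ for the $k$-fold composite of $\prec$, where $k$ is a positive integer. We say that $s$ is a \emph{successor} of $r$ if $s\prec r$ but not $s\prec^2 r$.
\end{defn}

\noindent These relations are definable. By \eqref{mono},
\begin{equation}\label{monoprec}
s'\leq s\prec r\leq r' \quad\text{implies}\quad s'\prec r'.
\end{equation}

\begin{lem}\label{succ} Every $r\in R$ has a successor.
\end{lem}
\begin{proof} Let $U_s$ be the set of those $x$ for which some $y$ satisfies \eqref{hole}. The sets $U_s$ grow as $s$ decreases. Let $x\in X$ and $q\ll r$. As $Z_r$ is nowhere dense, there are $y$ and $p$ with $B_p(y)\subseteq B_q(x)\setminus Z_r$. Take $s\ll p$. Then $B_s(y)$ misses $B_s(Z_r)$, and
\[
B_s(y)\subseteq B_q(x)\subseteq B_r(x')\quad\text{for all } x'\in B_q(x).
\]
Hence $B_q(x)\subseteq U_s$. By Fact \ref{cover} there is $s$ with $U_s=X$, and after decreasing $s$ we have $s\prec r$.

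Now apply Lemma \ref{cuts}(i) to the non-empty set $\{s: s\prec r\}$. Since $\prec$ implies $\ll$, the resulting element is a successor of $r$.
\end{proof}

\noindent A successor need not be unique, but it cannot be very small.

\begin{lem}\label{notsmall} Let $s$ be a successor of $r$. If $u\leq r$ and $p\prec^2 u$, then $p<s$.
\end{lem}
\begin{proof} Otherwise $s\leq p\prec^2u\leq r$, and \eqref{monoprec} gives $s\prec^2 r$.
\end{proof}

\begin{defn} Fix $r_0\in R$. For $u\in R$ and $r\leq r_0$ put
\[
N_u:=\bigcup_{p\prec^4u}B_p(Z_u),\qquad F_r:=X\setminus\bigcup_{r\leq u<r_0}N_u .
\]
Let $S$ be the set of all $r\leq r_0$ such that $B_s(y)\subseteq F_r$ for some $y\in X$ and some successor $s$ of $r$.
\end{defn}

\noindent By Lemma \ref{succ}, $N_u$ is a neighborhood of each point of $Z_u$. The sets $F_r$ form a definable chain that shrinks as $r$ decreases. The set $S$ is definable, and it contains $r_0$ because $F_{r_0}=X$.

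\begin{lem}\label{step} For each $r\in S$ there is $s\in S$ with $s\ll r$.
\end{lem}
\begin{proof} Choose a successor $s$ of $r$ and $y\in X$ with $B_s(y)\subseteq F_r$. We show that $s\in S$. Let $t$ be a successor of $s$. Since $t\prec s$, there is $z\in X$ with
\[
B_t(z)\subseteq B_s(y)\setminus B_t(Z_s)\subseteq F_r\setminus B_t(Z_s).
\]
To conclude that $B_t(z)\subseteq F_s$, it suffices to check that $N_u\subseteq B_t(Z_s)$ whenever $s\leq u<r$.

Let $p\prec^4u$, say $p\prec^2q\prec^2u$. Lemma \ref{notsmall}, applied to the successor $s$ of $r$, gives $q<s$. Applied to the successor $t$ of $s$, it then gives $p<t$. Moreover $Z_u\subseteq Z_s$ by \eqref{mono}. Thus $B_p(Z_u)\subseteq B_t(Z_s)$, as required.
\end{proof}

\begin{prop}\label{compactcase} The space $X$ is not the union of two definably meager sets.
\end{prop}
\begin{proof} Apply Lemma \ref{reindex} to both sets and take the union of the two families index by index. It is then enough to find a point outside $\bigcup_r Z_r$ for the family fixed above.

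By Lemma \ref{step} and Lemma \ref{cuts}(ii), every $r\leq r_0$ lies above an element of $S$. Hence every $F_r$ is non-empty, and there is
\[
x\in\bigcap_{r\leq r_0}\overline{F_r}.
\]
For $r<r_0$ the set $F_r$ misses $N_r$, so $\overline{F_r}$ misses $Z_r$ and $x\notin Z_r$. By \eqref{mono} the same is true for all other $r$.
\end{proof}

\begin{proof}[Proof of Theorem B(a)] A definable closed subset of a definably compact neighborhood is a definably compact scaled space. So Proposition \ref{compactcase} verifies the hypothesis of Lemma \ref{reduction}.
\end{proof}

\begin{proof}[Proof of Theorem A] The relations $-r<-x+y<r$, for $r\in M_{>0}$, form a scale on $M$ that induces the order topology. Closed bounded intervals are definably compact (compare \cite[Lemma 1.9]{ivp}). Indeed, let $(C_t)$ be a definable chain of non-empty closed subsets of such an interval, and let $c:=\sup_t\min C_t$. For fixed $t$ the supremum is unchanged if we only use the members contained in $C_t$, so $c\in C_t$. By Lemma \ref{product}, $M^n$ is definably locally compact, and Theorem B(a) applies.
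\end{proof}

\section{Proof of Theorem B}

It remains to treat case (b). As in \cite{baire}, we replace a recursion by an explicit definition of the sequence it would produce. Here that sequence is singled out as a lexicographic minimum.

\begin{defn}\label{defpolish} A \emph{pseudo-$\N$ order} is a non-empty definable set $D$ with a definable linear order in which every non-empty definable subset has a minimum, and also a maximum if it is bounded above. A scaled space $X$ is \emph{definably separable} if some definable map from a pseudo-$\N$ order to $X$ has dense image. It is \emph{definably Cauchy complete} if a definable chain $(C_t)$ of non-empty closed sets has a common point whenever each $E_r$ contains $C_t\times C_t$ for some $t$.
\end{defn}

\noindent In a definably complete field, this notion of separability holds whenever there is a dense subset that is at most pseudo-enumerable in the sense of \cite{dichotomy}. In a pseudo-$\N$ order every element other than the minimum has an immediate predecessor, so definable properties can be proved by induction. In this section $\leq$ always refers to a pseudo-$\N$ order.

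\begin{lem}\label{base} Let $X$ be definably separable, and suppose that some $a\in X$ has no smallest neighborhood. Then there are a pseudo-$\N$ order $D$, a definable base $(W_e)_{e\in D}$ of open sets, and a scale $(H_d)_{d\in D}$ inducing the uniformity of $X$.
\end{lem}
\begin{proof} Let $f:D_0\to X$ witness separability, and put $A:=\overline{\{a\}}=\bigcap_rB_r(a)$. For $d\in D_0$ let $R_d$ be the set of all $r\in R$ such that
\[
B_r(a)\cap\{f(c):c\leq d\}\subseteq A.
\]
By induction on $d$, the set $R_d$ is non-empty. Put $E'_d:=\bigcup_{r\in R_d}E_r$. These relations form a definable chain, and each contains some $E_r$.

Let $q\in R$. Since $A$ is not a neighborhood of $a$, the open set $\Int B_q(a)\setminus A$ is non-empty and contains some $f(d)$. Then no $E_r$ with $r\in R_d$ contains $E_q$, so $E'_d\subseteq E_q$. Hence $(E'_d)_{d\in D_0}$ is a scale inducing the given uniformity.

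Order $D:=D_0\times D_0$ by comparing the triples $(\max\{c,d\},c,d)$ lexicographically. This is a pseudo-$\N$ order. Put
\[
H_{(c,d)}:=E'_c,\qquad W_{(c,d)}:=\Int\{y : (f(d),y)\in E'_c\}.
\]
Given $x\in X$ and $r\in R$, choose $c$ with $E'_c\circ E'_c\subseteq E_r$, then $s$ with $E_s\circ E_s\subseteq E'_c$, and then $d$ with $f(d)\in B_s(x)$. We get $x\in W_{(c,d)}\subseteq B_r(x)$. So these sets form a base.
\end{proof}

\begin{prop}\label{polishcase} Let $X$ be definably Cauchy complete and definably separable, and let $K\subseteq X$ be non-empty, closed and definable. Then $K$ is not the union of two sets definably meager in $K$.
\end{prop}
\begin{proof} If every $x\in X$ has a smallest neighborhood, then this neighborhood is $\overline{\{x\}}$, and the only nowhere dense subset of $K$ is the empty set. Otherwise take $D$, $(W_e)$ and $(H_d)$ from Lemma \ref{base} and restrict them to $K$. From now on we work in $K$, which is again definably Cauchy complete.

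We first show that a definable chain $(Y_t)$ of closed nowhere dense sets is covered by a definable family $(Z_d)_{d\in D}$ of closed nowhere dense sets. Let $Y$ be the closure of $\bigcup_tY_t$. If $Y$ is one of the $Y_t$, put $Z_d:=Y$. Otherwise let $T_d$ be the set of all $t$ such that $Y_t$ meets every $W_e$ with $e\leq d$ that meets $Y$. By induction on $d$, the set $T_d$ is non-empty. So $Z_d:=\bigcap_{t\in T_d}Y_t$ is closed and nowhere dense. For each $t$ there is $d$ such that $W_d$ meets $Y$ but not $Y_t$, and then $Y_t\subseteq Z_d$.

Taking unions index by index, we are reduced to finding a point outside one definable family $(Z_d)_{d\in D}$ of closed nowhere dense sets. Call $e\in D$ \emph{$d$-admissible} if
\[
\overline{W_e}\cap Z_d=\emptyset\quad\text{and}\quad W_e\times W_e\subseteq H_d .
\]
The sets $W_e$ with $e$ $d$-admissible cover $K\setminus Z_d$. Let $\varphi_d(x)$ be the least $d$-admissible $e$ with $x\in W_e$, or $\infty$ if there is none. Let $U_d$ be the set of all $x\in K$ for which there are no $y\in K$ and $c\leq d$ with
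\[
\varphi_c(y)<\varphi_c(x)\quad\text{and}\quad \varphi_b(y)=\varphi_b(x)\text{ for all } b<c.
\]
The sets $U_d$ form a definable decreasing family. Two distinct sequences of the form $(\varphi_c(x))_{c\leq d}$ have a first place at which they differ. Hence all points of $U_d$ have the same sequence, and every point with this sequence belongs to $U_d$.

We claim that $U_d$ is non-empty, open, and contained in $W_e$ for some $d$-admissible $e$. Argue by induction on $d$. Let $U:=K$ if $d=\min D$, and otherwise let $U:=U_c$ for the immediate predecessor $c$ of $d$. By the last paragraph, $U_d$ is the set of points at which the restriction of $\varphi_d$ to $U$ is minimal. As $U$ is non-empty and open, it meets $K\setminus Z_d$. Let $e$ be the least $d$-admissible index with $U\cap W_e\neq\emptyset$. Then $e$ is the minimum of $\varphi_d$ on $U$, and it is attained exactly on $U\cap W_e$. So $U_d=U\cap W_e$, which proves the claim.

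By the claim, $\overline{U_d}$ misses $Z_d$, and $\overline{U_d}\times\overline{U_d}\subseteq H_d\circ H_d\circ H_d$. Cauchy completeness gives a point in $\bigcap_d\overline{U_d}$, and this point lies in no $Z_d$.
\end{proof}

\begin{proof}[Proof of Theorem B(b)] Combine Proposition \ref{polishcase} with Lemma \ref{reduction}, taking $C=X$.
\end{proof}

\section{Proof of Theorem C}

The second and third examples borrow the symmetry arguments of the permutation models of Mostowski and Fraenkel. The second also uses the following theorem of Pestov.

\begin{fact}[\cite{pestov}]\label{pestov} Give $\Aut(\Q,<)$ the topology of pointwise convergence on the discrete set $\Q$. Then each continuous action of this group on a non-empty compact Hausdorff space has a fixed point.
\end{fact}

\begin{proof}[Proof of (i)] Let $\mathfrak c$ be the initial ordinal of cardinality $2^{\aleph_0}$. The lexicographic order on $L:=[0,1]^{\N}$ is dense, and every subset has a supremum. Every non-empty open interval of $L$ contains $\mathfrak c$ pairwise disjoint non-empty open intervals. Indeed, if $x<y$ first differ at $n$, then each $a\in(x_n,y_n)$ yields the interval of sequences that begin with $x_0,\dots,x_{n-1},a$.

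Order $\mathfrak c\times (L\setminus\{\max L\})$ lexicographically, and let $M$ be the result of removing its least element. Like the long line, $M$ is a Dedekind complete dense linear order without endpoints. So each of its expansions is definably complete. By the first paragraph, every subset of $M$ of cardinality less than $\mathfrak c$ is nowhere dense. Enumerate $M$ as $(m_\beta)_{\beta<\mathfrak c}$, and for $t=(\alpha,x)\in M$ put
\[
Y_t:=\{m_\beta:\beta<\alpha\}.
\]
This is an increasing family of nowhere dense sets with union $M$. Expand $(M,<)$ by the relation $m\in Y_t$.
\end{proof}

\begin{proof}[Proof of (ii)] Let $X\subseteq 2^{\Q}$ be the Boolean algebra generated by the sets $(-\infty,a)$ and $(-\infty,a]$ with $a\in\Q$. Under symmetric difference it is a topological subgroup of $2^{\Q}$. For $n\in\N$ let $Y_n$ be the set of those $x\in X$ that have at most $n$ convex components. Having more than $n$ components is witnessed by finitely many points, so $Y_n$ is closed. It has empty interior, and $X=\bigcup_nY_n$.

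Consider the structure with sorts $(\Q,<)$, $(\N,<)$ and $X$, with membership and the relation $x\in Y_n$. The finite subsets of $\Q$ are the elements of $X$ that contain no non-empty open interval. Hence the subgroups $\{x\in X: x\cap F=\emptyset\}$, for $F\subseteq\Q$ finite, form a definable neighborhood base at the identity.

Let $(C_t)$ be a definable downward directed family of non-empty closed subsets of $X$. Let $P\subseteq\Q$ be a finite set that contains all rational parameters of the definition and the endpoints of the components of all parameters from $X$. The pointwise stabilizer $H$ of $P$ in $\Aut(\Q,<)$ acts by automorphisms that fix the parameters, so it permutes the sets $C_t$. Therefore the intersection $C$ of their closures in $2^{\Q}$ is non-empty, compact and $H$-invariant. The group $H$ is a finite product of copies of $\Aut(\Q,<)$, and it acts continuously on $C$. Applying Fact \ref{pestov} to one factor after another, we get a fixed point $z\in C$. As a union of $H$-orbits in $\Q$, the set $z$ belongs to $X$. Since $C_t$ is closed in $X$, we have $z\in C_t$ for all $t$. So $X$ is definably compact, even in the sense of \cite{johnson}.
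\end{proof}

\begin{proof}[Proof of (iii)] Give $\{0,1,2\}^{\N}$ the complete metric with $\rho(x,y)=2^{-n}$ when $x$ and $y$ first differ at $n$. Let $X$ be the subspace of eventually zero sequences. For $t\in\R_{>0}$ put
\[
Y_t:=\{x\in X: x_n=0\text{ for all } n\geq t\}.
\]
These sets are finite and $X$ has no isolated points, so they are nowhere dense. They increase with $t$ and cover $X$. Expand the real field by the sort $X$, the function $\rho$ and the relation $x\in Y_t$.

Let $(C_i)$ be a definable chain of non-empty closed subsets of $X$ of arbitrarily small diameter. Their closures in $\{0,1,2\}^{\N}$ have exactly one common point $z$. Choose $N$ such that all parameters from $X$ in the definition lie in $Y_N$. For $n\geq N$, exchanging the values $1$ and $2$ in the $n$-th coordinate is an automorphism of the structure that fixes the parameters. It permutes the sets $C_i$, so its extension to $\{0,1,2\}^{\N}$ fixes $z$. Thus $z_n=0$ for all $n\geq N$. Hence $z\in X$, and $z$ is a common point of the sets $C_i$.
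\end{proof}

\end{document}
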